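\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{latexsym}
\usepackage[a4paper]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}

\newenvironment{proof}{\noindent\emph{Proof.}\ }{\hfill$\Box$\vspace{1em}}
\newenvironment{proofcl}{\noindent\emph{Proof.}\ }{\hfill$\diamond$\vspace{1em}}

\title{Characterizing path graphs and rooted path graphs\\ by linked asteroids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
L\'ev\^eque, Maffray and Preissmann determined the obstructions to representing all vertices of a graph by paths of a tree. We solve the more general problem in which only a prescribed set of vertices must be paths and the others may be subtrees, for undirected, directed and rooted trees. In particular, we characterize rooted path graphs by forbidden asteroidal triples and quadruples, which settles a problem raised by Cameron, Ho\`ang and L\'ev\^eque.
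\end{abstract}

\section{Introduction}

Throughout, $G$ is a finite simple graph with vertex set $V$, and $N[v]=N(v)\cup\{v\}$. A \emph{model} of $G$ is a tree $T$ with a subtree $T^v$ for each $v\in V$, such that two vertices are adjacent exactly when their subtrees share a node. The graphs that have a model are the \emph{chordal} graphs, those with no induced cycle of length four or more~\cite{Gav74}. Those for which $T$ can be a path are the \emph{interval graphs}. A stable set is \emph{asteroidal} if, for each of its members $a$, the other members lie in one component of $G\setminus N[a]$. By a theorem of Lekkerkerker and Boland~\cite{LB62}, the interval graphs are the chordal graphs with no asteroidal triple.

Let $X\subseteq V$. A model is an \emph{$X$-path model} if $T^x$ is a path for every $x\in X$. It is \emph{$X$-directed} if moreover the edges of $T$ are oriented so that these paths are directed. It is \emph{$X$-rooted} if it is $X$-directed and all edges point away from one node, the root. Taking $X=V$ defines the \emph{path graphs}, the \emph{directed path graphs} and the \emph{rooted path graphs}.

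Answering Renz~\cite{Ren70}, L\'ev\^eque, Maffray and Preissmann~\cite{LMP09} proved that the minimal non path graphs form seventeen graphs or one-parameter families $F_0,\ldots,F_{16}$. They noted that they had found no analogue of the Lekkerkerker--Boland theorem. Mouatadid and Robere~\cite{MR15} later derived from this list a characterization by asteroidal sets of unbounded size. Apollonio and Balzotti~\cite{AB23} gave another characterization, which refines the decomposition of Monma and Wei~\cite{MW86}. For directed path graphs the list is due to Panda~\cite{Pan99}, and Cameron, Ho\`ang and L\'ev\^eque~\cite{CHL09,CHL11} deduced from it a characterization by asteroidal triples whose pairs are joined by certain special connections. All these results concern the case $X=V$.

For rooted path graphs, neither kind of characterization was known. One that uses asteroidal quadruples and the same connections was conjectured in~\cite{CHL09}. Gutierrez, L\'ev\^eque and Tondato~\cite{GLT15} proved that a directed path graph that is not a rooted path graph does contain an asteroidal quadruple. Gutierrez and Tondato~\cite{GT16} found further connections and further forbidden subgraphs.

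We treat the three problems together, with a single kind of connection. Let $Y\subseteq V$. Two non-adjacent vertices $a,b$ are \emph{$Y$-linked} if there is a sequence $a=v_0,v_1,\ldots,v_k=b$, with $k$ odd, such that:
\begin{itemize}
\item for $0\le i<k$, the vertices $v_i,v_{i+1}$ have a common neighbor in $Y$;
\item for $0\le i\le k$, with subscripts modulo $k+1$, the vertices $v_{i-1},v_{i+1}$ lie in the same component of $G\setminus N[v_i]$.
\end{itemize}
The case $k=1$ says that $a$ and $b$ have a common neighbor in $Y$. An asteroidal triple is \emph{$Y$-linked} if each of its three pairs is. We write \emph{linked} for $V$-linked. A \emph{separator} is an inclusionwise minimal set that separates some two given vertices.

\begin{theorem}\label{th:path}
Let $G$ be a chordal graph and $X\subseteq V$.
\begin{enumerate}
\item[(i)] $G$ has an $X$-path model if and only if there is no separator $S$ for which $G$ contains an $(X\cap S)$-linked asteroidal triple.
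\item[(ii)] $G$ has an $X$-directed model if and only if it contains no $X$-linked asteroidal triple.
\end{enumerate}
\end{theorem}

For $X=V$, part (i) replaces $F_1,\ldots,F_{16}$ by one condition on asteroidal triples. When $X$ consists of one universal vertex, it is the Lekkerkerker--Boland theorem. Our proof uses none of the characterizations quoted above except that of chordal graphs. It matters that the three links use the same separator: it is argued in~\cite{MR15} that connections imposed on each pair separately cannot characterize path graphs.

Theorem~\ref{th:stable} below characterizes the graphs with an $X$-rooted model, again for every $X$. For $X=V$ it leads to the following.

\begin{theorem}\label{th:rooted}
A graph is a rooted path graph if and only if it is chordal and contains no linked asteroidal triple and no asteroidal quadruple that is the union of two linked pairs.
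\end{theorem}

This is the statement conjectured in~\cite{CHL09}, with links in place of the connections used there. We do not enumerate the minimal forbidden induced subgraphs, either for general $X$ or for rooted path graphs. In the rooted case, no list like that of~\cite{LMP09}, which has a bounded number of graphs of each order, can exist.

\begin{theorem}\label{th:many}
Among directed path graphs, the minimal non rooted path graphs include at least $2^{n-12}$ non-isomorphic graphs on $n$ vertices for every $n\ge 12$, and infinitely many split graphs.
\end{theorem}

The second assertion implies that the conjecture of~\cite{CHL09} fails with its original connections; see Section~\ref{sec:minimal}.

\section{Crossing blocks in chordal graphs}\label{sec:blocks}

From now on $G$ is chordal. For $C\subseteq V$, let $N(C)$ be the set of vertices outside $C$ with a neighbor in $C$. A vertex is \emph{complete} to a set if it is adjacent to all its members. A component $C$ of $G\setminus S$ is \emph{full} if $N(C)=S$. The \emph{bag} of a node $t$ of a model is the clique $\{v : t\in T^v\}$.

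We use the following standard facts~\cite{Gav74,Gol04}. Every separator is a clique with at least two full components. If $C$ is a component of $G\setminus N[a]$, then $N(C)$ is a clique. If $K$ is a clique and $C$ is a component of $G\setminus K$, then some vertex of $C$ is complete to $N(C)$. Repeatedly contracting edges whose two bags are nested turns any model into a \emph{clique tree}, a model whose bags are the maximal cliques, each occurring once. In a clique tree, the intersection of two adjacent bags, called the \emph{label} of the edge, is a separator. Note that the contractions preserve paths, directed paths, their first and last nodes, and the root.

An \emph{arrow} is a pair $(a,C)$ where $C$ is a component of $G\setminus N[a]$. We call $a$ its \emph{base} and $C$ its \emph{block}. For distinct non-adjacent vertices $a,b$, let $[a,b]$ be the arrow with base $a$ whose block contains $b$. Let $\Gamma$ be the graph whose vertices are the arrows and whose edges are the pairs $[a,b][b,a]$. Thus $(a,C)$ and $(b,D)$ are adjacent when $b\in C$ and $a\in D$. This is Gallai's knotting graph~\cite{Gal67} of the complement of $G$. As in the work of K\"ohler~\cite{Koh04}, the asteroidal triples and quadruples of $G$ are the sets of bases of the cliques of size three and four of $\Gamma$.

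The edge $[a,b][b,a]$ is a \emph{$Y$-edge} if $a$ and $b$ have a common neighbor in $Y$. Let $\Gamma_Y$ be the spanning subgraph of $\Gamma$ formed by the $Y$-edges. By reading off the bases along a walk, we see that \emph{$a$ and $b$ are $Y$-linked if and only if $\Gamma_Y$ has a walk of odd length from $[a,b]$ to $[b,a]$}.

Two blocks \emph{touch} if they intersect or are joined by an edge. They \emph{cross} if they touch and neither includes the other. Adjacent arrows have incomparable blocks. We call an edge of $\Gamma$ \emph{crossing} if its two blocks touch, and \emph{flat} otherwise.

If $G'$ is an induced subgraph of $G$, each arrow $[a,b]$ of $G'$ \emph{lifts} to the arrow $[a,b]$ of $G$, whose block is at least as large. Lifting sends edges to edges, $Y$-edges to $Y$-edges, and crossing edges to crossing edges.

\begin{lemma}\label{lem:cross}
Let $(a,C)$ and $(b,D)$ be arrows.
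\begin{enumerate}
\item[(i)] Suppose that $C$ and $D$ cross. Then $D$ meets $N(C)$, we have $N(D)\subseteq C\cup N(C)$, and $D$ includes every full component of $G\setminus N(C)$ other than $C$. Moreover the two arrows are adjacent, and $N(a)\cap N(b)=N(C)\cap N(D)$.
\item[(ii)] If the two arrows are joined by a flat edge, then $N(C)=N(D)$, and $D$ is the component of $G\setminus N(C)$ that contains $a$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The set $D$ is connected, touches $C$ and is not included in $C$, so it meets $N(C)$. Likewise $C$ meets the clique $N(D)$, so $N(D)\subseteq C\cup N(C)$. A full component $A\ne C$ of $G\setminus N(C)$ is therefore disjoint from $N(D)$. It contains a neighbor of a vertex of $D\cap N(C)$, so $A\subseteq D$. Since $a$ is complete to $N(C)$, it lies in such a component, and so $a\in D$. Symmetrically $b\in C$. A common neighbor of $a$ and $b$ thus lies in $N(C)\cap N(D)$, and the converse is clear.

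(ii) We have $N(C)\subseteq N(a)\subseteq D\cup N(D)$, and $N(C)$ is disjoint from $D$. So $N(C)\subseteq N(D)$, and equality holds by symmetry. Hence $D$, which contains $a$, is a component of $G\setminus N(C)$.
\end{proof}

\begin{lemma}\label{lem:holes}
The graph $\Gamma$ has no induced cycle of length five or more.
\end{lemma}

\begin{proof}
Suppose that $u_1,\ldots,u_k$ is such a cycle, with $u_i=(a_i,C_i)$.

We first show that no edge of the cycle is flat. Suppose that $u_2u_3$ is flat. If $u_1u_2$ is also flat, then $C_1=C_3$ and $a_1,a_3\in C_2$. Now either $C_4$ crosses $C_3=C_1$, or $u_3u_4$ is flat, in which case $C_4=C_2$ and $a_4\in C_1$. In both cases $u_1u_4$ is a chord. So $u_1u_2$ is crossing, and by symmetry so is $u_3u_4$. By Lemma~\ref{lem:cross}, both $C_1$ and $C_4$ meet the clique $N(C_2)=N(C_3)$, and we have $C_3\subseteq C_1$ and $C_2\subseteq C_4$. Since $C_2\nsubseteq C_1$ and $C_3\nsubseteq C_4$, the blocks $C_1$ and $C_4$ cross, and again $u_1u_4$ is a chord.

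So consecutive blocks cross, while non-consecutive blocks that touch are nested. Two blocks that cross a common block $C$ touch each other, since both meet the clique $N(C)$. We may assume that $C_1$ has maximum size. Then $C_3$ touches $C_1$, so $C_3\subseteq C_1$. Hence $C_4$ touches $C_1$, and so on, which gives $C_j\subseteq C_1$ for $3\le j\le k-1$. The blocks $C_2$ and $C_k$ touch, so by symmetry we may assume $C_2\subseteq C_k$. None of $C_4,\ldots,C_{k-1}$ includes $C_2$, because $C_2\nsubseteq C_1$. As $C_4$ touches $C_2$, we obtain in succession $C_j\subseteq C_2$ for $j=4,\ldots,k-1$. Thus $C_{k-1}\subseteq C_k$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:triple}
For every $Y\subseteq V$, the graph $\Gamma_Y$ is bipartite if and only if $G$ has no $Y$-linked asteroidal triple.
\end{lemma}

\begin{proof}
The three odd walks given by a $Y$-linked asteroidal triple form a closed walk of odd length. Conversely, let $Z$ be a non-bipartite component of $\Gamma_Y$. A shortest odd cycle of the subgraph of $\Gamma$ induced by $Z$ is induced, so it is a triangle by Lemma~\ref{lem:holes}. Any two arrows of $Z$ are joined by an odd walk in $\Gamma_Y$. So the bases of this triangle form a $Y$-linked asteroidal triple.
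\end{proof}

\section{Forbidden asteroids}

Call a set of arrows an \emph{$X$-cover} if it is stable in $\Gamma$ and contains an end of every $X$-edge. An $X$-cover contains exactly one end of every walk of odd length in $\Gamma_X$.

\begin{lemma}\label{lem:nec}
If $G$ has an $X$-directed model, then $\Gamma_X$ is bipartite. If $G$ has an $X$-rooted model, then it has an $X$-cover. If $G$ has an $X$-path model, then $\Gamma_{X\cap S}$ is bipartite for every separator $S$.
\end{lemma}

\begin{proof}
Let $T$ be an $X$-directed model and $(a,C)$ an arrow. The subtrees of the vertices of $C$ all lie in one component of $T\setminus T^a$, and a unique edge joins this component to $T^a$. Say that the arrow is \emph{positive} if this edge points away from $T^a$. For non-adjacent $a,b$, the edges associated with $[a,b]$ and $[b,a]$ are the first and last edges of the path $P$ of $T$ between $T^a$ and $T^b$.

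If $a$ and $b$ have a common neighbor $x\in X$, then $P\subseteq T^x$ is directed, so exactly one of the two arrows is positive. Hence $\Gamma_X$ is bipartite. If $T$ is rooted, the two arrows are never both positive, for otherwise two edges of $P$ would enter the same node. So the positive arrows form an $X$-cover.

Finally, let $T$ be an $X$-path model and $S$ a separator. There are non-adjacent vertices $p,q$ complete to $S$. Let $st$ be an edge of the path between $T^p$ and $T^q$. It belongs to $T^x$ for every $x\in S$. Orient it from $s$ to $t$, orient the edges on the side of $s$ towards $s$, and orient the other edges away from $t$. This gives an $(X\cap S)$-directed model.
\end{proof}

With Lemma~\ref{lem:triple}, this proves that the conditions of Theorem~\ref{th:path} are necessary. It also does so for Theorem~\ref{th:rooted}. Indeed, the four arrows of an asteroidal quadruple are pairwise adjacent, and a $V$-cover would have to contain one arrow from each of the two linked pairs.

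\section{Conflicts between components}\label{sec:conflict}

This section adapts the dominance and antipodality relations of Monma and Wei~\cite{MW86} to a prescribed set $X$. When we speak of a model of an induced subgraph, $X$ stands for its intersection with that subgraph.

Let $K$ be a clique. For each component $C$ of $G\setminus K$, put $X_C=X\cap N(C)$ and choose a vertex $v_C\in C$ complete to $N(C)$. For distinct components $C,D$, a vertex of $C$ is a \emph{witness against $D$} if it has a neighbor in $X_D$ and is not complete to $N(D)$. We say that $C$ \emph{carries} $D$ if $X_C\cap X_D\ne\emptyset$ and $C$ contains no witness against $D$. In that case $N(D)\subseteq N(C)$, because some vertex of $C$ has a neighbor in $X_D$. We say that $C$ and $D$ \emph{conflict} if each contains a witness against the other. So if $X_C\cap X_D\neq\emptyset$, then either $C$ and $D$ conflict or one carries the other.

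An \emph{anchor} for a clique $L$ in an $X$-path model is a node whose bag includes $L$ and that is an end of $T^x$ for every $x\in X\cap L$. In a directed model we require that it be the first node of these paths. In a rooted model we require that it be the root.

\begin{lemma}\label{lem:glue}
Let $\mathcal D$ be a set of components of $G\setminus K$, no two of which conflict. Suppose that for each $C\in\mathcal D$ the graph $G[C\cup N(C)]$ has an $X$-path model $T_C$ with an anchor $t_C$ for $N(C)$. Then $G[K\cup\bigcup\mathcal D]$ has an $X$-path model with an anchor for $K$ whose bag is $K$. The same holds for $X$-directed models and for $X$-rooted models.
\end{lemma}

\begin{proof}
We may assume that each $T_C$ is a clique tree. Suppose that $C$ carries $D$, and consider a bag of $T_C$ that contains some $x\in X_D$. Its vertices in $C$ are complete to $N(D)$, and its other vertices are in $K$. Being a maximal clique of $G[C\cup N(C)]$, the bag includes $N(D)$. Hence the paths $T_C^x$, $x\in X_D$, are all equal. This path starts at $t_C$. Let $t_{C,D}$ be its last node, whose bag includes $N(D)$.

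If $B$ carries $C$ and $C$ carries $D\ne B$, then $B$ carries $D$, since $N(D)\subseteq N(C)\subseteq N(B)$. So we can order $\mathcal D$ in such a way that, whenever $X_C\cap X_D\ne\emptyset$, the earlier of $C,D$ carries the later.

Take the disjoint union of the trees $T_C$ and of a new node $t$ with bag $K$. For each $D\in\mathcal D$, let $C$ be the last component before $D$ such that $X_C\cap X_D\ne\emptyset$, and add an edge from $t_{C,D}$ to $t_D$. If there is no such $C$, add an edge from $t$ to $t_D$. Both bags of the new edge include $N(D)$, so we obtain a model of $G[K\cup\bigcup\mathcal D]$.

Let $x\in X\cap K$, and let $C_1,\ldots,C_r$ be, in order, the members $C$ of $\mathcal D$ with $x\in X_C$. Any component that carries $C_i$ is in this list. Hence $T_{C_1}$ is attached to $t$, and $T_{C_{i+1}}$ is attached to the last node of $T_{C_i}^x$. So $x$ is represented by a path that starts at $t$. The subtrees of the vertices outside $K$ are unchanged. If the $T_C$ are $X$-directed or $X$-rooted, then so is the new model.
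\end{proof}

Say that a block is \emph{rigid} if some arrow with this block is an end of a crossing $X$-edge. By Lemma~\ref{lem:cross}(i), all arrows with a given rigid block then have a common neighbor in $\Gamma_X$.

\begin{lemma}\label{lem:witness}
Let $c\in C$ be a witness against $D$, and let $y\in N(D)\setminus N(c)$. Then $[c,y]$, $[v_D,v_C]$, $[v_C,v_D]$ is a walk in $\Gamma_{X\cap K}$. If $C$ and $D$ conflict, then the block of $[c,y]$ is rigid.
\end{lemma}

\begin{proof}
The block $E$ of $[c,y]$ includes $D$ and $K\setminus N(c)$. So $[c,y]=[c,v_D]$. Also $[v_D,c]=[v_D,v_C]$, and the block of this arrow includes $C$. A neighbor of $c$ in $X_D$ is adjacent to $v_C$ and $v_D$, which proves the first assertion.

If $c$ is not complete to $N(C)$, then $E$ meets $N(C)$, so the first edge of the walk is crossing and $E$ is rigid. Suppose that $c$ is complete to $N(C)$. Let $d\in D$ be a witness against $C$, and let $y'\in N(C)\setminus N(d)$. Then $c$ and $d$ have a common neighbor in $X_C$, so $[c,d]=[c,y]$ and $[d,c]=[d,y']$ are joined by an $X$-edge. Both blocks meet the clique $K$, so this edge is crossing.
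\end{proof}

\section{Characterization of path models and directed models}

\paragraph*{Proof of Theorem~\ref{th:path}.}
Only sufficiency remains. By Lemma~\ref{lem:triple}, we may assume that $\Gamma_{X\cap S}$ is bipartite for every separator $S$, and in case (ii) that $\Gamma_X$ is bipartite. These hypotheses pass to induced subgraphs by lifting. Indeed, a separator of an induced subgraph lies in the common neighborhood of two non-adjacent vertices, and so in a separator of $G$. We use induction on $|V|$. Call a separator $S$ \emph{trivial} if $G\setminus S$ has exactly two components and one of them is a single vertex.

\medskip
\emph{Case 1: every separator is trivial.} Let $T$ be a clique tree. If it has at most two nodes we are done, so suppose that it has more. Consider an edge of $T$, with label $S$. The vertices outside $S$ that appear on the two sides of this edge form the two components of $G\setminus S$. On the side of a one-vertex component there is only one maximal clique. It follows that $T$ is a star, and that each leaf has a bag $N[q_i]$ where $N(q_i)$ is a separator and $G\setminus N[q_i]$ is connected.

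So $q_i$ is the base of a unique arrow $u_i$, and the $u_i$ are pairwise adjacent. If some $x\in X$ were in three leaves, say those of $q_1,q_2,q_3$, then $u_1,u_2,u_3$ would be a triangle of $\Gamma_{X\cap N(q_1)}$. Hence $T$ is an $X$-path model. In case (ii), take a proper $2$-coloring of $\Gamma_X$, and orient the edge at the leaf of $q_i$ inwards or outwards according to the color of $u_i$. Two leaves that share a vertex of $X$ get opposite orientations, so the model is $X$-directed.

\medskip
\emph{Case 2: some separator $S$ is not trivial.} We use the notation of Section~\ref{sec:conflict} with $K=S$. Let $A$ and $A'$ be two full components of $G\setminus S$. For each component $C$, put $C^*=A$ if $C\ne A$, and $C^*=A'$ if $C=A$.

The subgraph induced by $C\cup N(C)\cup\{v_{C^*}\}$ is smaller than $G$, because $S$ is not trivial. So it has a model of the required kind, which we may take to be a clique tree. All bags other than $N(C)\cup\{v_{C^*}\}$ meet the connected set $C$, so they form a subtree, and the remaining node is a leaf. Its neighbor $t_C$ has a bag that includes $N(C)$. In case (ii), reverse all edges if necessary so that the edge at this leaf points to $t_C$. Deleting the leaf gives a model of $G[C\cup N(C)]$ in which $t_C$ is an anchor for $N(C)$.

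Fix a proper $2$-coloring of $\Gamma_{X\cap S}$, and give each component $C$ the color of $[v_C,v_{C^*}]$. Suppose that $C$ and $D$ conflict. Let $c\in C$ be a witness against $D$, and let $y\in N(D)\setminus N(c)$. Since $N(D)\subseteq N(C^*)$, the vertex $c$ is also a witness against $C^*$, with the same $y$. By Lemma~\ref{lem:witness}, both $[v_C,v_D]$ and $[v_C,v_{C^*}]$ have the color of $[c,y]$. So $C$ has the color of $[v_C,v_D]$, and similarly $D$ has the color of $[v_D,v_C]$. These two arrows are adjacent in $\Gamma_{X\cap S}$, so $C$ and $D$ have different colors.

We may therefore apply Lemma~\ref{lem:glue} to each of the two color classes. In case (ii), reverse all edges of one of the two resulting models. Identifying the two anchors, whose bags are $S$, gives the required model of $G$. \hfill$\Box$

\section{Characterization of rooted path graphs}

We first settle the rooted problem for an arbitrary set $X$.

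\begin{theorem}\label{th:stable}
Let $G$ be a chordal graph and $X\subseteq V$. Then $G$ has an $X$-rooted model if and only if some stable set of $\Gamma$ contains an end of every $X$-edge.
\end{theorem}

\begin{proof}
Necessity is in Lemma~\ref{lem:nec}. Let $\mathcal P$ be an $X$-cover. The arrows with a given rigid block have a common neighbor in $\Gamma_X$, so either all of them or none of them are in $\mathcal P$. In the first case, say that the rigid block is \emph{chosen}. We prove the following by induction on $|V|$, and the theorem is the case $L=\emptyset$.
\begin{quote}
If a clique $L$ meets no chosen block, then $G$ has an $X$-rooted model in which the bag of the root includes $L$.
\end{quote}

Let $\mathcal M$ be the set of inclusionwise maximal chosen blocks, and let $U$ be their union. Since $\mathcal P$ is stable, no two members of $\mathcal M$ cross, so no two of them touch. In particular $N(M)$ is a clique of $G\setminus U$ for every $M\in\mathcal M$. Let $R$ be a maximal clique of $G\setminus U$ that includes $L$.

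We claim that $R$ is a maximal clique of $G$. Otherwise some vertex $m$ of some $M\in\mathcal M$ is complete to $R$. Then $R\subseteq N(M)$, and so $R=N(M)$. Let $(a,M)$ be an arrow. The vertex $a$ is also complete to $R$, so it lies in some $M'\in\mathcal M$, with $M'\ne M$, and as before $R=N(M')$. Now $[a,m]=(a,M)$ and $[m,a]=(m,M')$ are adjacent members of $\mathcal P$, a contradiction.

Apply Section~\ref{sec:conflict} with $K=R$, and let $C$ be a component of $G\setminus R$. Since $v_C$ is not complete to $R$, the graph $G[C\cup N(C)]$ is smaller than $G$. Its arrows that lift to members of $\mathcal P$ form an $X$-cover. Its chosen blocks are included in chosen blocks of $G$, so they avoid $N(C)$. By induction it has an $X$-rooted model whose root is an anchor for $N(C)$.

Suppose that two components $C,D$ conflict. Applying Lemma~\ref{lem:witness} to both witnesses, we obtain a walk
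\[
[c,y],\ [v_D,v_C],\ [v_C,v_D],\ [d,y']
\]
of length three in $\Gamma_X$, where $y,y'\in R$ and the blocks of both end arrows are rigid. One of the two end arrows is in $\mathcal P$, so a chosen block meets $R$, a contradiction. Hence no two components conflict, and Lemma~\ref{lem:glue} gives an $X$-rooted model of $G$ whose root has bag $R$.
\end{proof}

It remains to show that the absence of a $V$-cover is always explained by three or four arrows. In the rest of this section $X=V$, and $\Gamma_V$ is assumed to be bipartite. So each component of $\Gamma_V$ has two \emph{sides}, one of which is empty if the component is a single arrow.

Say that a block $D$, or an arrow with block $D$, is \emph{in front of} a block $C$ if $N(D)$ meets $C$. Equivalently, $D$ is a proper subset of $C$ or crosses $C$. Two blocks cross exactly when each is in front of the other.

\begin{lemma}\label{lem:front}
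Let $(a,D)(b,E)$ be an edge of $\Gamma_V$, and let $C$ be a block such that $D$ is in front of $C$ and $E$ is not. Then $C\subseteq E$, and $(a,D)$ is adjacent in $\Gamma_V$ to every arrow with block $C$.
\end{lemma}

\begin{proof}
Since $N(D)\ne N(E)$, the edge is crossing, so $N(D)\subseteq E\cup N(E)$. The connected set $C$ meets $N(D)$ and avoids $N(E)$. Hence it meets $E$, and $C\subseteq E$. As $D\nsubseteq E$, we have $D\nsubseteq C$, so $D$ crosses $C$ and $N(D)\subseteq C\cup N(C)$. A common neighbor of $a$ and $b$ lies in $N(D)\cap N(E)$, so it is not in $C$ and belongs to $N(D)\cap N(C)$. We conclude by Lemma~\ref{lem:cross}(i).
\end{proof}

A component of $\Gamma_V$ is \emph{rigid} if one of its arrows has a rigid block. An \emph{extreme block} of a side is a block that is inclusionwise maximal among the blocks of the arrows of that side.

\begin{lemma}\label{lem:extreme}
In a rigid component of $\Gamma_V$, two extreme blocks of opposite sides cross, and so do two distinct extreme blocks of the same side.
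\end{lemma}

\begin{proof}
Let $Z$ be the component, and let $C$ be an extreme block of its side $Z^+$. Let $\mathcal A$ be the set of arrows of $Z^+$ with block $C$. Let $\mathcal B$ be the set of arrows joined to $\mathcal A$ by a flat edge of $\Gamma_V$, and let $\mathcal F$ be the set of arrows of $Z$ in front of $C$. We examine the neighbors of these arrows in $\Gamma_V$.

Let $(c,A)\in\mathcal B$. Then $c\in C$, and $A$ is a full component of $G\setminus N(C)$ other than $C$. By Lemma~\ref{lem:cross}(i), any block that crosses $A$ includes $C$ and meets $N(C)$. All neighbors of $(c,A)$ are in $Z^+$, so the maximality of $C$ shows that $A$ is not rigid. Thus all edges at $(c,A)$ are flat, and by Lemma~\ref{lem:cross}(ii) they lead to $\mathcal A$.

An edge at an arrow of $\mathcal A$ leads to $\mathcal B$ if it is flat, and to $\mathcal F$ if it is crossing. If an edge leads from $\mathcal F$ to an arrow outside $\mathcal F$, then by Lemma~\ref{lem:front} this arrow is in $Z^+$ and its block includes $C$, so it is in $\mathcal A$. Therefore $Z=\mathcal A\cup\mathcal B\cup\mathcal F$.

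If $C$ were not rigid, no edge would leave $\mathcal A\cup\mathcal B$, and $Z$ would not be rigid. So every extreme block is rigid. Now let $C'$ be an extreme block of the other side, or an extreme block of $Z^+$ different from $C$. An arrow of that side with block $C'$ is neither in $\mathcal A$ nor in $\mathcal B$, so $C'$ is in front of $C$. By symmetry $C$ is in front of $C'$, and the two blocks cross.
\end{proof}

\paragraph*{Proof of Theorem~\ref{th:rooted}.}
Only sufficiency remains. Let $G$ be a chordal graph with no linked asteroidal triple and no asteroidal quadruple made of two linked pairs. Rooted models of the components of $G$ can be attached to a new root with an empty bag, so we may assume that $G$ is connected. By Lemma~\ref{lem:triple}, $\Gamma_V$ is bipartite. By Lemma~\ref{lem:cross}(i), the hypothesis on quadruples gives:
\begin{equation}\label{eq:four}
\begin{minipage}{0.85\textwidth}
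there are no four arrows $u_1,u_2,u_3,u_4$ with pairwise crossing blocks such that $u_1,u_2$ lie on opposite sides of a component of $\Gamma_V$, and so do $u_3,u_4$.
\end{minipage}
\end{equation}

For a component $Z$ of $\Gamma_V$, let $B(Z)$ be the set of vertices of $G$ that belong to a block of each side of $Z$. If $Z$ is not rigid, then all its edges are flat. By Lemma~\ref{lem:cross}(ii), the blocks along any walk of $Z$ then alternate between two disjoint sets, so $B(Z)=\emptyset$.

\begin{claim}\label{cl:root}
Some vertex of $G$ belongs to none of the sets $B(Z)$.
\end{claim}

\begin{proofcl}
Suppose not, and choose $Z$ with $B(Z)$ of maximum size. Then $Z$ is rigid. By Lemma~\ref{lem:extreme} and (\ref{eq:four}), one side of $Z$ has a single extreme block $M$. So $B(Z)\subseteq M$. The set $N(M)$ is not empty; let $r\in N(M)$. There is a component $Z'$ with $r\in B(Z')$. It is rigid and different from $Z$. Let $D_1,D_2$ be extreme blocks of the two sides of $Z'$ that contain $r$. Then $D_1$ and $D_2$ cross, and $D_1\cap D_2\subseteq B(Z')$. We will show that $B(Z)\subseteq D_1\cap D_2$. As $r\in B(Z')\setminus B(Z)$, this contradicts the choice of $Z$.

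By Lemma~\ref{lem:front}, if $C$ is the block of an arrow of one of $Z,Z'$, then either all or none of the arrows of the other component are in front of $C$. Each $D_i$ contains $r$, so it touches $M$ and is not included in $M$. If no arrow of $Z'$ is in front of $M$, then $M\subseteq D_1\cap D_2$ and we are done.

So assume that all arrows of $Z'$ are in front of $M$. Then $D_1$ and $D_2$ cross $M$, and consequently all arrows of $Z$ are in front of both $D_1$ and $D_2$. Let $E$ be an extreme block of the side of $Z$ opposite to $M$. If $E$ crosses one of $D_1,D_2$, then all arrows of $Z'$ are in front of $E$, so $E$ crosses both. By Lemma~\ref{lem:extreme}, the blocks $M,E,D_1,D_2$ then contradict (\ref{eq:four}). Hence $E\subseteq D_1\cap D_2$. These blocks $E$ cover $B(Z)$, which completes the argument.
\end{proofcl}

Let $r$ be a vertex given by Claim~\ref{cl:root}. In each component of $\Gamma_V$, select a side none of whose blocks contains $r$. Let $\mathcal P$ be the union of the selected sides. It contains exactly one end of every $V$-edge.

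Consider any other edge $[a,b][b,a]$ of $\Gamma$, so that $a$ and $b$ have no common neighbor. Take a shortest path in $G$ from $r$ to $\{a,b\}$, and say that it ends at $a$. Neither $a$ nor its predecessor on the path is in $N[b]$, and no earlier vertex is in $N[b]$ because the path is shortest. So $r$ lies in the block of $[b,a]$, and $[b,a]\notin\mathcal P$. Thus $\mathcal P$ is a $V$-cover, and $G$ is a rooted path graph by Theorem~\ref{th:stable}. \hfill$\Box$

\section{Minimal non rooted path graphs}\label{sec:minimal}

The first construction below joins two forks by a strip of triangles. Such strips are among the connections of~\cite{CHL09}.

\paragraph*{Proof of Theorem~\ref{th:many}.}
Let $\ell=n-10$. Start from a pair of vertices $S_0$. For $i=1,\ldots,\ell$, obtain $S_i$ from $S_{i-1}$ by replacing one of its two vertices with a new vertex, and make $S_{i-1}\cup S_i$ a triangle. For each of $S_0$ and $S_\ell$, written $\{x,x'\}$, add four new vertices $p,p',q,q'$ and the cliques $\{x,x',p,p'\}$, $\{x,p,q\}$ and $\{x',p',q'\}$. The resulting graph $G$ has $n$ vertices. It has a clique tree $T$ that consists of a path with labels $S_0,\ldots,S_\ell$, from left to right, and of two leaves at each end of this path. Each label is included in exactly two maximal cliques, so $T$ is the only clique tree.

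Orienting all edges from left to right gives a $V$-directed model. Consecutive labels along the path share a vertex, and so does the label at each leaf with $S_0$ or $S_\ell$. So this orientation and its reverse are the only possible ones. Both have two sources, and hence $G$ is not a rooted path graph.

We check that $G\setminus v$ is a rooted path graph for every $v$. Suppose first that $v$ is in no $S_i$. By symmetry, $v$ is the vertex $p$ or $q$ of the left end. If $v=q$, delete its leaf. If $v=p$, move the leaf, whose bag is now $\{x,q\}$, so that it becomes a child of the last node of $T^x$. In both cases the other left leaf is a root. Suppose now that $S_i=\{v,w\}$. Delete the edge with this label, and root each of the two remaining trees at its node incident with that edge. These are rooted models that share only the vertex $w$ of $G\setminus v$, and in both the path of $w$ starts at the root. Make the root of one tree a child of the last node of the path of $w$ in the other. So $G$ is minimal.

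There are $2^\ell$ sequences of choices. As $T$ is unique, the sequence can be read from $G$ once we decide which end is the left one and how its pair $S_0$ is ordered. So we obtain at least $2^{\ell-2}=2^{n-12}$ non-isomorphic graphs.

\medskip
For the second assertion, let $k\ge6$ be even. Let $G_k$ be the split graph with clique $K=\{y_0,\ldots,y_k\}$ and stable set $\{c_1,\ldots,c_k\}$, where $N_i=N(c_i)$ is given by
\[
N_i=\{y_{i-1},y_i\}\ \text{ for } i\in\{1,2,3,k\},\qquad
N_i=\{y_0,\ldots,y_{i-2},y_i\}\ \text{ for } 3<i<k.
\]
Consecutive sets $N_i$ intersect and are incomparable. If $j\ge i+2$, then $N_i\subset N_j$ when $3<j<k$, and $N_i\cap N_j=\emptyset$ otherwise.

Let $u_i$ be the arrow with base $c_i$ whose block includes $K\setminus N_i$. Then $u_i$ and $u_j$ are adjacent in $\Gamma$ whenever $N_i$ and $N_j$ are incomparable. So $\{c_1,c_2,c_3,c_k\}$ is asteroidal, and $u_1,\ldots,u_k$ is a path of $\Gamma_V$. The pairs $c_1,c_2$ and $c_3,c_k$ are thus linked, and $G_k$ is not a rooted path graph.

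If a set $I$ of indices has no two consecutive members, the sets $N_i$, $i\in I$, are pairwise nested or disjoint. We can then arrange the bags $N[c_i]$, $i\in I$, below a root with bag $K$, according to the inclusions between the $N_i$, and obtain a rooted model. Given two disjoint such sets $I$ and $J$, reverse the tree of $I$ and identify the two roots. This gives a directed model, which is rooted if the sets $N_i$, $i\in I$, form a chain.

Taking for $I$ and $J$ the odd and the even indices shows that $G_k$ is a directed path graph. For $G_k\setminus c_h$, let $I$ consist of the even indices less than $h$ and the odd indices greater than $h$, and let $J$ consist of the remaining indices other than $h$. Then $I$ gives a chain, so $G_k\setminus c_h$ is a rooted path graph. Therefore any minimal non rooted path graph induced in $G_k$ contains all of $c_1,\ldots,c_k$. It is a split directed path graph with at least $k$ vertices. \hfill$\Box$

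\medskip
The large split graphs just obtained violate the conjecture of~\cite{CHL09} as originally stated. A connection there is either a common neighbor, or two disjoint chordless paths with an ``attachment'' for each $4$-clique formed by an edge of each path. An attachment with more than three vertices yields a clique $z_0,\ldots,z_4$ and a stable set $z'_1,\ldots,z'_4$ in which $z'_j$ sees only $z_{j-1}$ and $z_j$ in that clique. By Theorem~\ref{th:rooted}, these nine vertices do not induce a rooted path graph. Chordless paths in a split graph have at most four vertices. So a split graph that contains one of the configurations forbidden in~\cite{CHL09} has an induced subgraph of bounded size that is not a rooted path graph. This is impossible in a large minimal non rooted path graph.

\section{Recognition algorithm}

Let $G$ be chordal, with $n$ vertices and $m$ edges. The graph $\Gamma$ has $O(n^2)$ vertices and edges. It can be built, with its $X$-edges marked, in time $O(n(n+m))$ by one search for each base. Within the same time we can decide whether there is an $X$-directed model, by a bipartiteness test, and whether there is an $X$-rooted model, since the condition of Theorem~\ref{th:stable} is an instance of 2-SAT with $O(n^2)$ clauses. For an $X$-path model we need one bipartiteness test for each separator, and there are fewer than $n$ separators. So all three problems are polynomial for every prescribed set $X$.

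Theorem~\ref{th:path}(i) thus deals with every assignment of a bound $2$ or $\infty$ on the number of leaves of each subtree. The next bound is already intractable: Chaplick and Stacho~\cite{CS14} proved that it is NP-complete to decide whether there is a model in which every subtree has at most three leaves.

\end{document}
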